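\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\stsys}{stsys}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\secat}{secat}
\DeclareMathOperator{\IQ}{IQ}
\DeclareMathOperator{\HC}{HC}
\newcommand{\cat}{\operatorname{cat_{LS}}}
\newcommand{\injcat}{\operatorname{cat_{sys}^{inj}}}
\newcommand{\pisys}{\mathrm{sys}\pi}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Category as a systolic exponent]{Lusternik--Schnirelmann
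category is a systolic category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C23; Secondary 55M30, 55P62}

\keywords{essential manifolds, injectivity radius, isoperimetric
quotient, Lusternik--Schnirelmann category, Massey product, Schwarz
genus, systole}

\begin{abstract}
We show that the Lusternik--Schnirelmann category of a closed
$n$-manifold $M$ is the optimal exponent in a curvature-free Riemannian
inequality. Let $\pisys_\infty$ be twice the radius of the smallest
ball which is not contractible in $M$. For $1\le d\le n$, the inequality
$\pisys_\infty^{\,d}\inj^{n-d}\le C\vol$ holds for all metrics on $M$ if
and only if $d\le\cat M$. This provides a systolic category which equals
the Lusternik--Schnirelmann category for all closed manifolds, as sought
by Katz and Rudyak. We also determine the optimal exponent of the
homotopy $1$-systole on every inessential manifold. Finally, we show
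that the variant of systolic category based on isoperimetric quotients
is unbounded on manifolds of bounded Lusternik--Schnirelmann category.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In \cite{PS}, L.~Pontrjagin and L.~Schnirelmann showed that the
dimension of a compact metrizable space can be read off from its
metrics. It is the least possible growth exponent of the number of small
balls needed to cover the space. We prove that the
Lusternik--Schnirelmann category $\cat M$ of a closed manifold can be
read off from its Riemannian metrics in a similar way.

The search for such a description was begun by M.~Katz and Y.~Rudyak
\cite{KR}. Their systolic category is the greatest number of factors in
a product of systoles which bounds the volume from below. It equals
$\cat$ in dimensions at most $3$ \cite{KR,KR2}. By the theorems of
M.~Gromov \cite{Gr} and I.~Babenko \cite{Ba}, the two invariants also
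take the value $\dim M$ simultaneously. For orientable $4$-manifolds,
systolic category is at most $\cat$ \cite{DKR}. However, equality is not
to be expected in general: an $S^2$-bundle over $S^{14}$ can have
$\cat=3$, while its stable systoles only yield $2$ \cite[\S8]{KR}. Katz
and Rudyak left open what the correct definition should be. As one
candidate, they proposed to allow isoperimetric quotients in the
inequality.

\medskip
We answer their question by making two changes. We measure a nontrivial
subset by its radius rather than its area, and we make up the missing
dimensions with the injectivity radius. Neither change affects Gromov's
inequality for the homotopy $1$-systole. The resulting invariant
\emph{equals} $\cat M$ for every closed manifold, with no hypothesis on
dimension, orientability or fundamental group (Theorem~\ref{main}). More
specifically, we prove the following:
\begin{itemize}
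\item among metrics of injectivity radius at least $1$ whose balls of
radius $L$ are all contractible in $M$, the least volume has order
$L^{\cat M}$;
\item the same holds for the Schwarz genus of any fibration, which gives
the optimal exponent of the homotopy $1$-systole on inessential
manifolds (Section~\ref{s:one});
\item the injectivity radius cannot be replaced by a product of systoles
(Section~\ref{s:thin});
\item the candidate based on isoperimetric quotients is unbounded on
manifolds with $\cat\le7$ (Section~\ref{s:massey}).
\end{itemize}
We also compute the category of the homogeneous space which serves as
the main example in \cite{KR}. We do not compute the original systolic
category of \cite{KR}.

\medskip
Both halves of the main proof have antecedents. The lower bound for the
volume uses the minimal separating sets of L.~Guth \cite{Gu} and
P.~Papasoglu \cite{Pa}, in the discrete form of \cite{ABBK}, cf.\
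\cite{ABG}. Those papers treat essential complexes, cup products and
Urysohn width, and Lemma~\ref{graph} is an adaptation of their argument.
For a single systole, the bound can also be deduced from \cite{LLNR}.
The extremal metrics are related to the pullback metrics of \cite{Ba},
and to the stretching along a map to $K(\pi,1)$ in \cite{DKR}. What is
new here is the construction of such metrics, with bounded geometry,
from an arbitrary categorical cover, and the resulting equality.

Manifolds are smooth, closed and connected, and $n$ denotes their
dimension. Balls are open. Category is normalized so that $\cat S^n=1$.
Section numbers in \cite{KR} refer to the arXiv version.

\section{Systoles of fibrations}

Let $p:E\to M$ be a Hurewicz fibration with $E\ne\emptyset$. An open set
$U\subset M$ is \emph{$p$-trivial} if $p$ has a section over $U$. The
\emph{Schwarz genus} $\secat p$ is the least $c$ such that $M$ is
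covered by $c+1$ open $p$-trivial sets \cite{Sc}.

\begin{definition}
The \emph{systole of $p$} with respect to a metric $\G$ on $M$ is
\[
\sys(p,\G)=2\sup\{R\mid\text{every ball of radius $R$ is $p$-trivial}\}.
\]
\end{definition}

Within a factor of $2$, this is the least diameter of an open set which
is not $p$-trivial. It is finite if and only if $p$ has no section. A
set which is contractible in $M$ is $p$-trivial. Therefore
\begin{equation}\label{basic}
\sys(p,\G)\ge2\inj(\G),\qquad \secat p\le\cat M\le n,
\end{equation}
where $\inj$ denotes the injectivity radius.

\begin{example}
If $p$ is the universal cover, then $\sys(p)$ is the usual homotopy
$1$-systole $\pisys_1$. Indeed, a loop in a ball of radius $R$ is a
product of loops of length less than $2R$. Conversely, a loop of length
less than $2R$ lies in a ball of radius $R$.
\end{example}

\begin{example}
Let $p$ be the fibration of based paths. Then an open set is $p$-trivial
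exactly when it is contractible in $M$, so that $\secat p=\cat M$. We
denote the systole of this fibration by $\pisys_\infty$. It is the
smallest of all the systoles $\sys(p)$. For aspherical $M$ it coincides
with $\pisys_1$.
\end{example}

\begin{example}
A class $u\in H^k(M;A)$ defines a fibration, namely the homotopy fiber
of the map $M\to K(A,k)$. Its systole $\sys(u)$ is twice the infimal
radius of a ball on which $u$ does not vanish.
\end{example}

\section{Systolic categories}

We consider scale-invariant inequalities of the form
\begin{equation}\label{ineq}
\pisys_\infty(\G)^d\,\inj(\G)^{n-d}\le C\vol_n(\G),\qquad 1\le d\le n.
\end{equation}

\begin{definition}
The category $\injcat M$ is the largest $d$ for which \eqref{ineq} holds
for all metrics $\G$ on $M$, with $C$ independent of $\G$.
\end{definition}

Since $\pisys_\infty$ is the smallest systole, allowing products of the
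systoles of $d$ different fibrations leads to the same number.

\begin{theorem}\label{main}
Every closed manifold satisfies $\injcat M=\cat M$.
\end{theorem}

This is a consequence of the following more precise result.

\begin{theorem}\label{genus}
Let $p$ be a fibration over $M$ with $\secat p=c\ge1$.
\begin{enumerate}
\item Every metric on $M$ satisfies
\[
\sys(p)^c\,\inj^{n-c}\le C_n\vol_n,
\]
where $C_n$ depends only on $n$.
\item There is a constant $C$ such that for every $L\ge2$ the manifold
$M$ has a metric $\G_L$ with sectional curvature in $[-1,1]$ and
\[
\inj(\G_L)\ge1,\qquad\sys(p,\G_L)\ge L,\qquad\vol_n(\G_L)\le CL^c.
\]
\end{enumerate}
\end{theorem}

The two parts are proved in Sections~\ref{s:count} and~\ref{s:stretch}.

\section{Counting balls}\label{s:count}

Consider a finite graph with vertex set $S$. Let $D(x,j)$ be the set of
vertices at distance at most $j$ from $x$. Call a family of subsets of
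$S$ \emph{admissible} if it contains the empty set and is closed under
two operations: passing to a subset, and taking the union of two
disjoint sets which are not joined by an edge.

\begin{lemma}[cf.\ \cite{ABBK}]\label{graph}
Let $\mathcal T_1,\dots,\mathcal T_d$ be admissible families, and let
$m_1\ge\dots\ge m_d\ge0$ be integers with $D(x,m_i)\in\mathcal T_i$ for
all $x$ and $i$. Suppose that $S$ is not a union $T_1\cup\dots\cup T_d$
with $T_i\in\mathcal T_i$. Then some vertex $x$ satisfies
\[
|D(x,j)|\ge\frac1{d!}\prod_{i=1}^d\min(j+1,m_i+2)
\quad\text{for all }j\ge0.
\]
\end{lemma}

\begin{proof}
We use induction on $d$. For $d=0$ the hypothesis says that $S$ is
nonempty, and the claim is clear.

Let $d\ge1$. Choose $Y\subset S$ of least cardinality with
$S\setminus Y\in\mathcal T_1$. The subgraph induced on $Y$ satisfies the
hypotheses for the restrictions of $\mathcal T_2,\dots,\mathcal T_d$.
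Its balls are contained in the balls of the original graph. Hence there
is $x\in Y$ such that, for all $j$,
\[
|Y\cap D(x,j)|\ge F(j):=\frac1{(d-1)!}\prod_{i=2}^d\min(j+1,m_i+2).
\]

Let $\Sigma_j$ be the set of vertices at distance exactly $j$ from $x$.
We claim that
\begin{equation}\label{sphere}
|\Sigma_j|\ge|Y\cap D(x,j)|\qquad\text{for }0\le j\le m_1+1.
\end{equation}
For $j=0$ both sides equal $1$. For $j\ge1$, put
$Y'=(Y\setminus D(x,j))\cup\Sigma_j$. The complement of $Y'$ is the
disjoint union of $D(x,j-1)$ and $(S\setminus Y)\setminus D(x,j)$. These
two sets belong to $\mathcal T_1$ and are not joined by an edge. Thus
$|Y'|\ge|Y|$, which is \eqref{sphere}.

For $l\le j$ we have $F(l)\ge\bigl(\frac{l+1}{j+1}\bigr)^{d-1}F(j)$.
Summing \eqref{sphere}, we obtain for $j\le m_1+1$
\[
|D(x,j)|\ge F(j)\sum_{l=0}^j\Bigl(\frac{l+1}{j+1}\Bigr)^{d-1}
\ge\frac{j+1}{d}\,F(j).
\]
This is the required bound, whose right hand side is constant for
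$j\ge m_1+1$.
\end{proof}

\begin{prop}\label{pack}
Let $p_1,\dots,p_d$ be fibrations over $M$. Suppose that $M$ has no open
cover $U_1,\dots,U_d$ in which each $U_i$ is $p_i$-trivial. Then for
every metric, and every $r>0$ with $4r<\min_i\sys(p_i)$, the manifold
contains at least
\[
\frac1{d!}\prod_{i=1}^d\frac{\sys(p_i)}{8r}
\]
disjoint balls of radius $r$.
\end{prop}

\begin{proof}
Let $S\subset M$ be a maximal set of points at mutual distances at least
$2r$. The balls $B(x,r)$, $x\in S$, are disjoint, and the balls
$B(x,2r)$ cover $M$. Join two points of $S$ by an edge when their
$2r$-balls meet.

For $T\subset S$, let $U(T)$ be the union of the $2r$-balls centered in
$T$. Let $\mathcal T_i$ consist of those $T$ for which $U(T)$ is
$p_i$-trivial. This family is admissible, because sections over disjoint
open sets combine to a section over their union. By hypothesis, $S$ is
not a union of members of $\mathcal T_1,\dots,\mathcal T_d$.

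The hypothesis also implies that each $\sys(p_i)$ is finite. Let
$m_i\ge0$ be the largest integer with $4rm_i+2r<\frac12\sys(p_i)$. Since
$U(D(x,m_i))\subset B(x,4rm_i+2r)$, we have $D(x,m_i)\in\mathcal T_i$.
Moreover $m_i+2\ge\sys(p_i)/8r$. After reordering the $p_i$,
Lemma~\ref{graph} gives the required bound for $|S|$.
\end{proof}

We recall the local form of Berger's isoembolic inequality.

\begin{theorem}[C.~Croke {\cite[Proposition~14]{Cr}}]\label{croke}
There is $a_n>0$ such that, in every closed Riemannian $n$-manifold,
each ball of radius $r\le\frac12\inj$ has volume at least $a_nr^n$. \qed
\end{theorem}

\begin{corollary}\label{product}
Under the hypothesis of Proposition~\ref{pack}, with $d\le n$, every
metric on $M$ satisfies
\[
\sys(p_1)\cdots\sys(p_d)\,\inj^{n-d}\le C_n\vol_n.
\]
\end{corollary}

\begin{proof}
By \eqref{basic}, Proposition~\ref{pack} applies with $r=\frac13\inj$.
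Add up the volumes of the disjoint balls, using Theorem~\ref{croke}.
\end{proof}

Taking $d=c$ and $p_1=\dots=p_c=p$, we obtain part (1) of
Theorem~\ref{genus}.

\section{Stretching along hypersurfaces}\label{s:stretch}

We now prove part (2). The metrics will be induced by embeddings of $M$
in $M\times\R^c$ which have only finitely many local shapes. No
curvature computation is then needed.

\begin{proof}[Proof of Theorem~\ref{genus}, part (2)]
\emph{Step 1: the hypersurfaces.}
Let $U_0,\dots,U_c$ be an open cover by $p$-trivial sets. Choose closed
sets $F_i\subset U_i$ which still cover $M$. For $1\le i\le c$, choose a
smooth function $h_i:M\to[-1,1]$ equal to $-1$ on $F_i$ and to $1$
outside $U_i$.

By Sard's theorem there is $t\in(-1,1)^c$ such that, for every nonempty
$I\subset\{1,\dots,c\}$, the point $(t_i)_{i\in I}$ is a regular value
of $(h_i)_{i\in I}$. Put $f_i=h_i-t_i$. Then $|f_i|<2$, and
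\begin{equation}\label{cover}
\{f_i\le0\}\subset U_i,\qquad\{f_1\ge0,\dots,f_c\ge0\}\subset U_0.
\end{equation}
At every point, the differentials of those $f_i$ which vanish there are
linearly independent.

\emph{Step 2: the embedding.}
Fix a smooth function $\beta:\R\to\R$ with $\beta=0$ on $(-\infty,0]$,
$\beta'>0$ on $(0,\infty)$, and $\beta(1)=2$. We may assume that $L$ is
an integer. Put
\[
\beta_L(y)=\beta(y-L)-\beta(-y-L).
\]
This function vanishes on $[-L,L]$ and has positive derivative
elsewhere. For $0\le s\le1$, define
\[
M_{L,s}=\{(x,y)\in M\times\R^c\mid f_i(x)=\beta_L(y_i)+sy_i
\text{ for }1\le i\le c\}.
\]
All these sets lie in $M\times(-L-1,L+1)^c$.

The differentials of the $c$ defining equations are independent along
$M_{L,s}$. Indeed, the $i$-th differential involves $dy_i$, which occurs
in no other one, unless $s=0$ and $|y_i|\le L$. For the exceptional
indices we have $f_i(x)=0$, and the differentials are the forms $df_i$.
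These are independent by Step~1.

By Ehresmann's theorem, the compact submanifolds $M_{L,s}$ are isotopic
to one another. The submanifold $M_{L,1}$ is the graph of a smooth map
$M\to\R^c$. Write $M_L=M_{L,0}$, and let $q:M_L\to M$ be the projection.
We obtain a diffeomorphism $\psi:M\to M_L$ with $q\psi$ homotopic to the
identity. Fix a metric $\G_0$ on $M$. Give $M_L$ the metric induced by
$\G_0+\sum dy_i^2$, and let $\G_L$ be its pullback by $\psi$.

\emph{Step 3: the systole.}
Let $B\subset M_L$ be a ball of radius $L$ with center $(x^0,y^0)$. On
$B$ we have $|y_i-y_i^0|<L$ for every $i$. If $y_i^0\le0$ for some $i$,
then $y_i<L$ on $B$, and so $f_i\le0$ on $q(B)$. Otherwise $y_i>-L$ on
$B$ for all $i$, and so all the $f_i$ are nonnegative on $q(B)$.

In either case \eqref{cover} shows that $q(B)$ lies in a $p$-trivial
set. Thus the restriction of $q\psi$ to $\psi^{-1}(B)$ lifts to $E$. By
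the homotopy lifting property, so does the inclusion of $\psi^{-1}(B)$.
Hence $\sys(p,\G_L)\ge2L$.

\emph{Step 4: the local geometry.}
Let $L\ge2$ and $a\in\R$. On the interval $(a-1,a+1)$ we have
$\beta_L(y)=\beta_2(y-\tau)$, where
\[
\tau=\begin{cases}
L-2&\text{if }a\ge L-1,\\
a&\text{if }|a|<L-1,\\
2-L&\text{if }a\le1-L.
\end{cases}
\]
Consequently, for every open coordinate cube $Q\subset\R^c$ of side $2$,
the set $M_L\cap(M\times Q)$ is a translate of $M_2\cap(M\times Q')$ for
another such cube $Q'$.

In particular, every unit ball of $M_L$ is isometric to a unit ball of
$M_2$. The curvature of $M_L$ is therefore bounded independently of $L$,
and $\inj(M_L)\ge\min(1,\inj(M_2))$. Since $(-L-1,L+1)^c$ is covered by
$(2L+1)^c$ such cubes, we also have
\[
\vol_n(M_L)\le(2L+1)^c\vol_n(M_2).
\]
Enlarging all the metrics by a factor independent of $L$ completes the
proof.
\end{proof}

\section{Categories agree in every dimension}

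\begin{proof}[Proof of Theorem~\ref{main}]
Apply Theorem~\ref{genus} to the path fibration, for which $c=\cat M$.
Part (1) gives \eqref{ineq} for $d=c$, and hence for $d\le c$ by
\eqref{basic}. If $c<d\le n$, then for the metrics $\G_L$ the left hand
side of \eqref{ineq} is at least $L^d$, while the volume is at most
$CL^c$. Thus \eqref{ineq} fails.
\end{proof}

Theorem~\ref{genus} also gives a formula for the category.

\begin{corollary}
Let $V(L)$ be the infimum of the volumes of metrics on $M$ with
$\inj\ge1$ and $\pisys_\infty\ge L$. Then $V(L)/L^{\cat M}$ is bounded
away from $0$ and $\infty$ for $L\ge2$. In particular,
\[
\cat M=\lim_{L\to\infty}\frac{\log V(L)}{\log L}.
\]
The same is true if the sectional curvature is also required to lie in
$[-1,1]$. \qed
\end{corollary}

\begin{example}
Let $M^{16}$ be an $S^2$-bundle over $S^{14}$ with $\cat=3$, as in
\cite[\S8]{KR}. Every metric on it satisfies
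\[
\pisys_\infty^{\,3}\inj^{13}\le C_{16}\vol_{16}.
\]
No such inequality holds on $S^2\times S^{14}$, which has the same
cohomology ring. Thus the example which separates the two categories in
\cite{KR} now yields a volume bound.
\end{example}

\begin{example}
If $u_1\cup\dots\cup u_d\ne0$ for classes of positive degree, with any
coefficient ring, then Corollary~\ref{product} gives
\[
\sys(u_1)\cdots\sys(u_d)\,\inj^{n-d}\le C_n\vol_n.
\]
This is the analogue for our systoles of the cup-length conjecture in
\cite[\S9]{KR}. Discrete inequalities of this type appear in
\cite{ABBK}.
\end{example}

The injectivity radius can be omitted if volume is replaced by Hausdorff
content. Recall that $\HC_d(M)$ is the infimum of $\sum r_i^d$ over all
covers of $M$ by balls of radii $r_i$.

\begin{corollary}
Let $d\ge1$ be an integer. An inequality
$\pisys_\infty^{\,d}\le C\HC_d$ holds for all metrics on $M$ if and only
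if $d\le\cat M$.
\end{corollary}

\begin{proof}
By \cite{LLNR}, there is a constant $b_d$ such that $M$ maps to a
simplicial complex of dimension $d-1$ with fibers of diameter at most
$b_d\HC_d^{1/d}$. Suppose this number is less than
$\frac12\pisys_\infty$. After subdividing, the preimages of the open
stars are contractible in $M$. In a further barycentric subdivision, the
open stars fall into $d$ families of disjoint sets. Hence
$\cat M\le d-1$. This proves the inequality for $d\le\cat M$.

Conversely, by Theorem~\ref{croke}, the manifold $(M,\G_L)$ is covered
by $O(L^{\cat M})$ unit balls. So $\HC_d(\G_L)=O(L^{\cat M})$, and the
inequality fails for $d>\cat M$.
\end{proof}

\section{Inessential manifolds and the homotopy 1-systole}\label{s:one}

Let $\pi=\pi_1(M)$ be nontrivial, and let $f:M\to K(\pi,1)$ classify the
universal cover. Let $d_{\min}$ be the least dimension of a skeleton of
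$K(\pi,1)$ into which $f$ can be deformed. The manifold is essential
when $d_{\min}=n$. Katz and Rudyak asked what can be said when
$d_{\min}<n$ \cite[\S6]{KR}.

\begin{theorem}
Every metric on $M$ satisfies
\[
\pisys_1^{\,d_{\min}}\inj^{n-d_{\min}}\le C_n\vol_n.
\]
For $d_{\min}<d\le n$, no such inequality holds with exponent $d$, even
among metrics with bounded curvature and $\inj\ge1$.
\end{theorem}

\begin{proof}
By Theorem~\ref{genus}, it suffices to recall why the genus of the
universal cover equals $d_{\min}$, cf.\ \cite{Sc}. A connected
$d$-dimensional complex has category at most $d$, so the genus is at
most $d_{\min}$. Conversely, sections over $d+1$ open sets covering $M$,
together with a partition of unity, define an equivariant map from the
universal cover to the join of $d+1$ copies of $\pi$. This join is a
free $d$-dimensional $\pi$-complex. Hence $f$ factors up to homotopy
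through a $d$-dimensional complex, and $d_{\min}\le d$.
\end{proof}

For $d_{\min}=n$ the injectivity radius drops out, and we recover
Gromov's inequality \cite{Gr}. For $d_{\min}<n$, the second assertion
with $d=n$ is Babenko's converse \cite{Ba}.

\section{Systoles cannot replace the injectivity radius}\label{s:thin}

\begin{prop}
Let $M$ be simply connected, let $\G_0$ be a metric, and let $R>0$. Then
there is a metric $\G\ge\G_0$ with
\[
\pisys_\infty(\G)\ge2R,\qquad\vol_n(\G)\le\vol_n(\G_0)+1.
\]
\end{prop}

\begin{proof}
Let $K$ be the $(n-2)$-skeleton of a smooth triangulation. Its
complement deformation retracts to a graph, and so is contractible in
$M$. Let $N_\varepsilon$ be the $\varepsilon$-neighborhood of $K$ with
respect to $\G_0$.

Choose a smooth function $\phi:M\to[0,1]$ with $\phi=0$ on $K$, $\phi=1$
outside $N_\varepsilon$, and $|d\phi|\le2/\varepsilon$. Choose a smooth
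function $\chi:M\to[0,1]$ equal to $1$ on $N_\varepsilon$ and supported
in $N_{2\varepsilon}$. Put $\lambda=R/\inj(\G_0)$ and
\[
\G=(1+\lambda^2\chi)\,\G_0+4R^2\,d\phi^2.
\]
The volume density changes only on $N_{2\varepsilon}$, where it is
multiplied by $O(1/\varepsilon)$. Since $N_{2\varepsilon}$ has
$\G_0$-volume $O(\varepsilon^2)$, the volume bound holds for small
$\varepsilon$.

A $\G$-ball of radius $R$ which misses $K$ is contractible in $M$. If
the ball meets $K$, then $\phi<1$ on it, so it lies in $N_\varepsilon$.
There $\G\ge\lambda^2\G_0$. Hence the ball lies in a $\G_0$-ball of
radius $\inj(\G_0)$, and is again contractible in $M$.
\end{proof}

Consequently, no inequality $\pisys_\infty^{\,d}\cdot\sigma\le C\vol_n$
with $d\ge1$ holds on a simply connected manifold, if $\sigma$ is a
positive invariant which is nondecreasing in the metric. Every product
of homology systoles or stable systoles is such an invariant.

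\section{Massey products and the isoperimetric quotient}\label{s:massey}

Let $\|\cdot\|$ denote the comass of a differential form. The
isoperimetric quotient $\IQ(\G)$ is the infimum of the numbers $Q$ such
that every exact form $\alpha$ has a primitive of comass at most
$Q\|\alpha\|$. Following a suggestion of Gromov \cite[7.4.C$'$]{Gr},
triple Massey products were used in \cite{KR,Ka} to prove inequalities
of the form
\begin{equation}\label{iq}
\stsys_{k_1}\cdots\stsys_{k_d}\le C\IQ^m\vol_n.
\end{equation}
In \cite[\S12]{KR}, such an inequality is taken to show that an
\emph{IQ-modified systolic category} is at least $d-m$. We show that
this invariant is not controlled by $\cat$.

\begin{theorem}
For every $j\ge1$ there is a simply connected closed manifold with
$\cat\le7$ which satisfies an inequality \eqref{iq} with $d-m=j+3$.
\end{theorem}

\begin{proof}
\emph{Step 1: a Sullivan algebra.}
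Put $a=4j+4$ and $Y=\mathbb{CP}^2\vee S^a$. Consider the Sullivan
algebra $\mathcal A=\Lambda(x,y,z_0,z_1,\dots)$ with
\[
|x|=2,\quad|y|=5,\quad|z_{2i}|=a+4i,\quad|z_{2i+1}|=a+4i+1.
\]
Its differential is given by $dx=dz_0=0$, $dy=x^3$, and
\[
dz_{2i+1}=xz_{2i}+yz_{2i-1},\qquad dz_{2i+2}=yz_{2i}-x^2z_{2i+1},
\]
where $z_{-1}=0$. Substitute $z_{2i}=z_0w^i/i!$ and
$z_{2i+1}=z_0vw^i/i!$. This identifies the part of $\mathcal A$ linear
in the $z_i$ with $z_0\cdot\Lambda(x,y,v,w)$, where $dv=x$ and
$dw=y-x^2v$. The last algebra is contractible. So in degrees less than
$2a$, the cohomology of $\mathcal A$ has basis $1,x,x^2,z_0$.

Since $H^6(Y)$ and $H^{>a}(Y)$ vanish, there is a map from $\mathcal A$
to the rational forms on $Y$ sending $x$ and $z_0$ to representatives of
the generators. Thus $\mathcal A$ is the minimal model of $Y$ through
degree $2a-2$. In particular, $z_{2j}$ pairs nontrivially with some
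$\gamma\in\pi_{a+4j}(Y)$. Put
\[
k=a+4j+1,\qquad X=Y\cup_\gamma e^k.
\]

Let $\mathcal B=\Lambda(x,y,z_0,\dots,z_{2j-1})$, and consider its
cocycle
\[
\Phi=yz_{2j-2}-x^2z_{2j-1},
\]
which equals $dz_{2j}$ in $\mathcal A$. By \cite[\S13(d)]{FHT}, a model
of $X$ is obtained from that of $Y$ by adjoining a class $u$ of degree
$k$, and adding $\langle z,\gamma\rangle u$ to $dz$ for each generator
$z$ of degree $k-1$. So $\mathcal B$ maps to a model of $X$, and $\Phi$
represents a nonzero class in $H^k(X;\Q)$.

\emph{Step 2: the manifold.}
Let $n=2k+2$. Let $N\subset\R^n$ be a smooth regular neighborhood of a
$k$-dimensional polyhedron homotopy equivalent to $X$, and let $M$ be
the double of $N$. It is simply connected. The cells of $X$ are attached
in three stages, so $\cat N\le3$. Hence $M$ is covered by eight open
sets contractible in $M$, and $\cat M\le7$.

The fold map $M\to N$ is an isomorphism on cohomology in degrees at most
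$k+1$. In this range, the real cohomology of $M$ is one-dimensional in
degrees $0,2,4,a,k$ and vanishes otherwise. By duality, $b_{n-k}(M)=1$.
Step~1 provides a map $\varphi_0:\mathcal B\to\Omega^*(M)$ with
$[\varphi_0\Phi]\ne0$.

\emph{Step 3: the estimate.}
Fix a metric, write $Q=\IQ$, and let $\lesssim$ denote an inequality up
to a factor independent of the metric. Recall that the stable norm is
dual to comass, cf.\ \cite[\S9]{KR}. So when $b_i=1$, a fixed class of
degree $i$ has a representative of comass $\lesssim1/\stsys_i$. Put
$s=1/\stsys_2$ and $t=1/\stsys_a$.

We construct another map $\varphi:\mathcal B\to\Omega^*(M)$. Choose
$\varphi x$ and $\varphi z_0$ cohomologous to $\varphi_0x$ and
$\varphi_0z_0$, of comass $\lesssim s$ and $\lesssim t$ respectively.
For each remaining generator $e$ we have
\[
H^{|e|}(M;\R)=H^{|e|+1}(M;\R)=0.
\]
Thus we can successively choose $\varphi e$ to be a primitive of
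$\varphi(de)$ with comass at most $2Q\|\varphi(de)\|$. The obstructions
to a homotopy between $\varphi$ and $\varphi_0$ lie in the groups
$H^{|e|}(M;\R)$, and so vanish. Therefore
$[\varphi\Phi]=[\varphi_0\Phi]$.

We have $\|\varphi y\|\lesssim Qs^3$. By induction on $i$,
\[
\|\varphi z_{2i}\|\lesssim t(Q^2s^3)^i,\qquad
\|\varphi z_{2i+1}\|\lesssim Qs\,t(Q^2s^3)^i.
\]
Hence $\|\varphi\Phi\|\lesssim Q^{2j-1}s^{3j}t$. Fix a class of degree
$n-k$ whose product with $[\varphi_0\Phi]$ has integral $1$. Represent
it by a form $\omega$ of comass $\lesssim1/\stsys_{n-k}$. From
$1=\int_M\varphi\Phi\wedge\omega$ we obtain
\[
\stsys_2^{\,3j}\,\stsys_a\,\stsys_{n-k}\le C\IQ^{2j-1}\vol_n.
\]
Here $d-m=(3j+2)-(2j-1)=j+3$.
\end{proof}

\begin{question}
Is the IQ-modified systolic category of a simply connected manifold
always at least its rational Lusternik--Schnirelmann category? Some
$7$-dimensional cases are proved in \cite{Ka}.
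\end{question}

\section{A homogeneous example}

Consider $M^{19}=SU(6)/(SU(3)\times SU(3))$. Its rational category is
$3$, by a computation of J.~Oprea included in \cite[\S12]{KR}. That
paper records the bounds $3\le\cat M^{19}\le4$, with the value $4$
expected.

\begin{prop}
We have $\cat M^{19}=3$. Consequently, every metric on $M^{19}$
satisfies $\pisys_\infty^{\,3}\inj^{16}\le C_{19}\vol_{19}$, and the
exponent $3$ is optimal.
\end{prop}

\begin{proof}
Write $M=M^{19}$. Consider the fibration
$SU(6)\to M\to BSU(3)\times BSU(3)$, and let $c_i,c_i'$ be the Chern
classes of the two factors. The first three generators of the cohomology
of $SU(6)$ transgress to $c_2+c_2'$, $c_3+c_3'$ and $c_2c_2'$. So
$H^*(M;\Z)$ agrees with $\Z[c_2,c_3]/(c_2^2)$ in degrees at most $8$. In
particular, $H^8(M;\Z)=0$.

By the Wu formula, $Sq^2c_2=c_3$ modulo $2$. Hence $M$ has the homotopy
type of a complex with $6$-skeleton $\Sigma P$, where
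$P=S^3\cup_\eta e^5$. The adjoint map $P\to\Omega M$ is $5$-connected.

The fiber of the Ganea fibration $\Sigma\Omega M\to M$ is the join
$F=\Omega M*\Omega M$ \cite{CLOT}. It receives a $9$-connected map from
\[
P*P\simeq S^7\cup_\eta e^9\cup_\eta e^9\cup e^{11}.
\]
Thus $F$ is $6$-connected, $\pi_7(F)=\Z$, and $\pi_8(F)=0$. The only
obstruction to a section over the $9$-skeleton of $M$ is the restriction
of a class in $H^8(M;\Z)=0$. So every map to $M$ from a complex of
dimension at most $9$ has category at most $1$.

Choose a handle decomposition of $M$ ordered by index. The union of the
handles of index at most $9$ has the homotopy type of a complex of
dimension at most $9$. So does the union of the remaining handles, whose
duals have index at most $9$. A collar neighborhood of each piece is
therefore covered by two open sets contractible in $M$. Hence
$\cat M\le3$. The last assertion follows from Theorems~\ref{main}
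and~\ref{genus}.
\end{proof}

\end{document}
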